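# Arnold cat map and Ulam method: exact ring spectrum and Ulam time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting spectrum of the Ulam matrix of the Arnold cat map on a torus of any integer length $L$, with $N$ cells per unit length. The nonzero eigenvalues equidistribute on a single circle. Its radius is $1/4$, $e^{4G/\pi}/8$ or $(3+2\sqrt2)/16$ according to the parities of $N$ and $L$, where $G$ is Catalan's constant. For odd $N$ this proves that the limiting distribution conjectured by Ermann and Shepelyansky exists. For even $N$ there is an atom at zero whose mass does not converge, and the conjecture fails. The concentration on a circle extends to all ergodic toral automorphisms. For almost all $N$ we also derive the anti-diffusion curve that follows a time reversal, and we find the Ulam time to the exact iteration.

## 1. Introduction

The Arnold cat map [1] on a torus of integer length $L$ is

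$$
\bar p=p+x \pmod L,\qquad \bar x=x+\bar p \pmod 1, \tag{1}
$$

with $-1/2\le x<1/2$ and $-L/2\le p<L/2$. Its linear part and Kolmogorov–Sinai entropy are

$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad h=2\ln\tau,\qquad \tau=\frac{1+\sqrt5}{2}.
$$

For $L>1$ the map is discontinuous at $x=\pm1/2$, and the momentum diffuses with coefficient $D=1/12$.

The Ulam method [2] divides the torus into $M=LN^2$ squares of side $1/N$. The entry $S_{z'z}$ of the Ulam matrix is the fraction of the area of cell $z$ that is mapped into cell $z'$. We use the exact areas throughout.

Ermann and Shepelyansky [3] estimated these areas by sampling and studied $S$ numerically. They concluded that its eigenvalues have a limiting distribution, which depends on the parity of $N$, with decay rates $\gamma=-2\ln|\lambda|$ peaked near $2h$. They found a spectral gap close to the Fokker–Planck value $2\pi^2D/L^2$. They also observed that the anti-diffusion after a time reversal lasts for an Ulam time $t_U\approx h^{-1}\ln N$. A later numerical study of time reversal with noise is [4].

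Convergence results for the Ulam method, beginning with [5], concern invariant densities and leading eigenvalues rather than the bulk of the spectrum. Blank, Keller and Liverani [6] showed that the method produces spurious eigenvalues for cat maps, and numerical fluctuations of the second eigenvalue are reported in [7]. It is well known that a linear map with additive noise acts on Fourier modes as a weighted permutation. This is the basis of the work on mixing times in [8, 9] and on noisy propagators and their logarithmic dissipation time in [10, 11].

The closest spectral result is due to Schenck [12], following Sjöstrand [13]. The eigenvalues of a damped quantization of a smooth ergodic map equidistribute on the circle whose radius is the geometric mean of the damping, provided the damping never vanishes. We take from these works the idea of combining Weyl's inequalities with a determinant. In the present problem the map is discontinuous and the effective damping has zeros, and the zeros change the answer.

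Section 2 determines the spectrum for every $L$, Section 3 treats time reversal, and Section 4 compares the results with [3]. We write $e(t)=e^{2\pi it}$, and $F_m$ for the Fibonacci numbers. The letter $K$ denotes positive constants independent of $N$, which may depend on $L$.

## 2. Spectrum of the Ulam matrix

There are three types of grid. To each we attach a function $\Phi$ and the radius $R=\exp\int_0^1\!\int_0^1\ln|\Phi|\,da\,db$.

| Case | Grid | $\Phi(a,b)$ | $R$ | $-2\ln R$ |
|---|---|---|---|---|
| I | $N$ even | $\cos\pi a\,\cos\pi b$ | $1/4$ | $2.773$ |
| II | $N$ odd, $L$ odd | $\frac12(\cos^2\pi a+\cos^2\pi b)$ | $e^{4G/\pi}/8$ | $1.826$ |
| III | $N$ odd, $L$ even | $\frac12\cos\pi a\,(1+\cos^2\pi b)$ | $(3+2\sqrt2)/16$ | $2.020$ |

The first and third radii follow from Jensen's formula. The second follows from the dimer integral [14], $\iint\ln(4+2\cos2\pi a+2\cos2\pi b)\,da\,db=4G/\pi$.

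Eigenvalues are counted with algebraic multiplicity. Let $\mu_N=M^{-1}\sum_\lambda\delta_\lambda$, let $\beta_N=\mu_N(\{0\})$, and let $\sigma_R$ be the uniform probability measure on $|\lambda|=R$. For even $N$, let $Z(N)$ count the pairs $(w_0,w_1)\in\mathbb Z_N^2$ for which the sequence $w_{n+1}=w_n+w_{n-1}$ takes the value $N/2$.

**Theorem 1.** *Fix $L\ge1$.*

*(a) For all $N\ge2$,*

$$
\frac1M\sum_{\lambda\ne0}\left|\ln\frac{|\lambda|}{R}\right|\le\frac{K}{\sqrt{\ln N}} .
$$

*(b) For odd $N$ the matrix $S$ is invertible. For even $N$ the eigenvalue zero has multiplicity $Z(N)+(L-1)N$.*

*(c) As $N\to\infty$ with fixed parity,*

$$
\mu_N-\beta_N\delta_0-(1-\beta_N)\sigma_R\to0\quad\text{weakly}. \tag{2}
$$

**Factorization of the matrix.** Label the cell with lower left corner $(-1/2+i/N,\,-L/2+j/N)$ by $z=(i,j)$, where $0\le i<N$ and $j\in\mathbb Z_{LN}$. A point of this cell with relative coordinates $(u_1,u_2)\in[0,1)^2$ lands in the cell

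$$
\Big(2i+j+\big\lfloor 2u_1+u_2-\tfrac{(L+1)N}2\big\rfloor,\ \ i+j+\big\lfloor u_1+u_2-\tfrac N2\big\rfloor\Big).
$$

Thus one step of the Ulam chain is $z\mapsto\Pi z+\xi$. Here $\Pi(i,j)=(2i+j+c_1,\,i+j+c_2)$, with integers $c_1,c_2$, is a permutation of the cells. The independent noise is

$$
\xi=(\lfloor2u_1+u_2+d_1\rfloor,\ \lfloor u_1+u_2+d_2\rfloor),
$$

with $(d_1,d_2)=(0,0),\,(0,\frac12),\,(\frac12,\frac12)$ in cases I, II, III. Computing the areas of these polygons gives, respectively,

$$
\mathbb E X^{\xi_1}Y^{\xi_2}=\frac{(1+X)(1+XY)}4,\quad
\frac{1+Y+4XY+X^2Y+X^2Y^2}8,\quad
\frac{(1+X)(1+6XY+X^2Y^2)}{16}. \tag{3}
$$

Hence $\varphi(\theta)=\mathbb E\,e(\theta\cdot\xi)$ satisfies

$$
|\varphi(\theta)|=|\Phi(a,b)|,\qquad a=\theta_1,\quad b=\theta_1+\theta_2 .
$$

We work with $P=S^T=UC$, where $Ug=g\circ\Pi$ is unitary and $Cg(z)=\mathbb E g(z+\xi)$. The characters $e_\theta(z)=e(\theta\cdot z)$ are indexed by the grid $\Gamma\subset\mathbb T^2$ of points with $N\theta_1,LN\theta_2\in\mathbb Z$. They satisfy $Ce_\theta=\varphi(\theta)e_\theta$ and

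$$
Ue_\theta(i,j)=e(\theta\cdot c)\,e\big((2\theta_1+\theta_2)i+(\theta_1+\theta_2)j\big),\qquad0\le i<N. \tag{4}
$$

For $\kappa\in\{0,1/L,\dots,(L-1)/L\}$, let $\Gamma_\kappa$ be the $N^2$ frequencies with $N\theta_2\equiv\kappa\pmod1$. By (4), their span $H_\kappa$ is invariant under $U$ and $C$. On $H_0$ we have a weighted permutation,

$$
Pe_\theta=e(\theta\cdot c)\,\varphi(\theta)\,e_{A\theta}. \tag{5}
$$

A cycle of length $\ell$ contributes the $\ell$-th roots of the product of its weights. On the other blocks $Ue_\theta$ is not a multiple of a character, and this formula is unavailable.

**Two estimates.** We may assume that $N$ is large. Put

$$
f=\ln\frac{|\varphi|}R,\qquad f_\varepsilon=\ln\frac{\max(|\varphi|,\varepsilon)}R,\qquad B=\frac1n\sum_{s=0}^{n-1}f_\varepsilon\circ A^s .
$$

Note that $\int f=0$ and $f_\varepsilon\ge f$.

**Lemma 1.** *For $\varepsilon=N^{-1/4}$, $n=\lfloor\frac12\ln N\rfloor$ and every $\kappa$,*

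$$
\sum_{\Gamma_\kappa}|B|\le\frac{KN^2}{\sqrt{\ln N}},\qquad
\sum_{\Gamma_\kappa}f_\varepsilon\ge-KN^{5/4},\qquad
\sum_{\theta\in\Gamma_\kappa,\ \varphi(\theta)\neq0}(f_\varepsilon-f)\le KN^{15/8}\ln N .
$$

*Proof.* The set $\{|\varphi|<\delta\}$ lies in two strips of width $K\sqrt\delta$ around $a=1/2$ and $b=1/2$. It therefore has area at most $K\sqrt\delta$ and contains at most $KN^2(\sqrt\delta+1/N)$ points of $\Gamma_\kappa$. The nonzero values of $|\varphi|$ on $\Gamma$ are at least $1/(KN^2)$. This gives the third bound. The second holds because $f_\varepsilon$ has nonnegative integral and Lipschitz constant at most $K/\varepsilon$.

The area estimate also gives $\|f-f_\delta\|_2\le K\delta^{1/4}$. The Fourier tail of $f_\delta$ beyond $|k|=Q$ has $L^2$ norm at most $K/(\delta Q)$. Taking $\delta=Q^{-4/5}$, we see that the tail of $f$ has norm at most $KQ^{-1/5}$.

Since $\tau$ is badly approximable, a nonzero $k\in\mathbb Z^2$ has unstable component at least $1/(K|k|)$. So $|k|\,|A^sk|\ge e^{hs}/K$. If $Q$ is a small multiple of $e^{hs/2}$, the truncation of $f$ to $|k|\le Q$ is therefore orthogonal to its composition with $A^s$. It follows that $|\int f\cdot f\circ A^s|\le Ke^{-hs/10}$, and hence

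$$
\|B\|_2\le K n^{-1/2}+K\varepsilon^{1/4}.
$$

Finally, $h<1$, so $B$ has Lipschitz constant at most $Ke^{hn}/\varepsilon\le KN^{3/4}$. The grid average of $|B|$ is thus at most $\|B\|_2+KN^{-1/4}$. ∎

Let $\eta_0=0$ and $\eta_s=A\eta_{s-1}+\xi^{(s)}$, with independent copies $\xi^{(s)}$ of $\xi$. Put $C_ng(z)=\mathbb Eg(z+\eta_n)$. Since $A$ is symmetric, $C_n$ multiplies $e_\theta$ by $\prod_{s<n}\varphi(A^s\theta)$.

**Lemma 2.** *For all $n\ge1$, $\operatorname{rank}(P^n-U^nC_n)\le Ke^{hn}N$.*

*Proof.* We have $|\eta_s|\le Ke^{hs}$. Moreover $\Pi(z+\eta)=\Pi z+A\eta$ as long as adding $\eta$ does not carry the first coordinate out of $[0,N)$.

Suppose that for $1\le s<n$ the first coordinate of $\Pi^sz$ is farther than $Ke^{hs}$ from both ends of this interval. By induction, the chain started at $z$ is at $\Pi^nz+\eta_n$ after $n$ steps. The two matrices then have the same row $z$. Since $\Pi$ is a permutation, at most $KN\sum_{s<n}e^{hs}$ rows are excluded. ∎

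**Proof of Theorem 1.** *Upper bound on the moduli.* Take $\varepsilon$ and $n$ as in Lemma 1. Weyl's inequalities [15] for the singular values $s_k$ imply

$$
n\sum_\lambda\ln^+\frac{|\lambda|}R\le\sum_k\ln^+\frac{s_k(P^n)}{R^n}.
$$

All $s_k(P^n)$ are at most $1$, because $P$ is doubly stochastic. By Lemma 2, $s_{k+r}(P^n)\le s_k(U^nC_n)$ for some $r\le KN^{3/2}$. The singular values of $U^nC_n$ are $\prod_{s<n}|\varphi(A^s\theta)|\le R^ne^{nB(\theta)}$, for $\theta\in\Gamma$. Therefore

$$
\sum_\lambda\ln^+\frac{|\lambda|}R\le r\ln\frac1R+\sum_\Gamma|B|\le\frac{KN^2}{\sqrt{\ln N}} . \tag{6}
$$

*Lower bound.* We show that on each block $H_\kappa$

$$
\sum_{\lambda\ne0}\ln\frac{|\lambda|}R\ge-\frac{KN^2}{\sqrt{\ln N}}, \tag{7}
$$

and we count the zero eigenvalues at the same time. Since $|y|=2y^+-y$, part (a) follows from (6) and (7).

Suppose first that $N$ is odd. In cases II and III a zero of $\varphi$ requires $a=1/2$, which does not occur on $\Gamma$. So $P$ is invertible. The sum in (7) equals $\sum_{\Gamma_\kappa}f$, by taking the determinant of $UC$, and Lemma 1 applies.

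Suppose next that $N$ is even and $\kappa=0$. The matrix $A$ sends $(a,b)$ to $(a+b,\,a+2b)$. This is two steps of the Fibonacci recurrence started from $(w_0,w_1)=(Na,Nb)$. A cycle of (5) has a vanishing weight exactly when this sequence takes the value $N/2$. These cycles give $Z(N)$ zero eigenvalues. Let $\mathcal G$ be the union of the other cycles. As $\mathcal G$ is invariant, the sum in (7) equals

$$
\sum_{\mathcal G}f=\sum_{\mathcal G}B-\sum_{\mathcal G}(f_\varepsilon-f),
$$

and Lemma 1 applies again.

It remains to treat $N$ even and $\kappa\ne0$. Now $Nb\notin\mathbb Z$, so $b\ne1/2$. The zeros of $\varphi$ in $\Gamma_\kappa$ form the set $\mathcal Z=\{\theta_1=1/2\}$ of $N$ points. Let $\mathcal G$ be its complement. In the basis of characters, the columns of $UC$ indexed by $\mathcal Z$ vanish. The characteristic polynomial of the block is therefore

$$
\lambda^N\det(\lambda-U_{\mathcal{GG}}C_{\mathcal{GG}}).
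$$

Because $U$ is unitary, Jacobi's identity for complementary minors gives $|\det U_{\mathcal{GG}}|=|\det U_{\mathcal{ZZ}}|$.

The smaller minor can be computed. By (4), the only nonzero entry in its column $(1/2,\theta_2)$ is in row $(1/2,\theta_2+1/2)$. This entry has modulus

$$
\Big|\frac1N\sum_{i=0}^{N-1}e\big((\theta_2-\tfrac12)i\big)\Big|=\frac{\sin\pi\kappa}{N|\cos\pi\theta_2|}\ge\frac{\sin\pi\kappa}N .
$$

Hence $|\det U_{\mathcal{GG}}|\ge(N^{-1}\sin\pi\kappa)^N>0$. The block has exactly $N$ zero eigenvalues, and the sum in (7) is at least $\sum_{\mathcal G}f-KN\ln N$. Since $f_\varepsilon<0$ on $\mathcal Z$, Lemma 1 gives (7). This proves (a) and (b).

*Arguments of the eigenvalues.* Fix $n\ge1$. By Lemma 2,

$$
\operatorname{tr}P^n=\sum_z\operatorname{Prob}(\Pi^nz+\eta_n=z)+O(N).
$$

For given $\eta_n$, the equation reduces modulo $N$ to $(A^n-I)z\equiv\text{const}$. It has at most $L|\det(A^n-I)|$ solutions. Thus $\int\lambda^n\,d\mu_N\to0$.

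All $\mu_N$ are supported in the closed unit disc. Take a subsequence along which $\mu_N$ converges and $\beta_N\to\beta$. By (a), the limit is $\beta\delta_0$ plus a measure of mass $1-\beta$ on $|\lambda|=R$. The latter has no nonconstant Fourier modes, so it is uniform. This proves (c). ∎

**The atom at zero.** The mass $\beta_N$ depends on the arithmetic of $N$.

**Proposition 2.** *For $N=2^m\ge4$ we have $Z(N)=N^2/2+7$. For every even $N$ with $\nu$ distinct prime factors, $Z(N)\le K(2/3)^\nu N^2$. Consequently*

$$
\mu_N\to\frac1{2L}\,\delta_0+\Big(1-\frac1{2L}\Big)\sigma_{1/4}
$$

*along the powers of two, whereas $\mu_N\to\sigma_{1/4}$ along a set of even integers of relative density one.*

*Proof.* Let $N=2^m\ge8$. The pairs with both entries even contribute $Z(N/2)$.

For any other pair, the even terms occupy one class of indices modulo $3$. Since $w_{n+3}=w_n+2w_{n+1}$, the multiples of $4$ occupy exactly one class $n_0$ modulo $6$. For $n$ in this class,

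$$
w_{n+6r}-w_n=(F_{6r-1}-1)w_n+F_{6r}w_{n+1}.
$$

The $2$-adic valuation of $F_{6r}$ is $3+v_2(r)$ [16]. That of $F_{6r-1}-1$ is at least $2+v_2(r)$, because $\tau^6\equiv1\pmod4$ in $\mathbb Z[\tau]$. The difference therefore has valuation exactly $3+v_2(r)$. So $w_{n_0+6r}$ runs through all residues modulo $N$ that are congruent to $w_{n_0}$ modulo $8$.

Thus $N/2$ is attained exactly when $w_{n_0}\equiv N/2\pmod8$ and $w_{n_0+1}$ is odd. Each of the six classes $n_0$ gives $N^2/16$ pairs, so

$$
Z(N)=\tfrac38N^2+Z(N/2).
$$

Every nonzero sequence modulo $4$ takes the value $2$. Hence $Z(4)=15$, and the formula follows.

For general $N$, let $T$ be the period of the recurrence modulo $N$. Each index in a period accounts for $N$ pairs, so $Z(N)\le NT$. For primes $q\ne2,5$, the period modulo $q^k$ divides $q^{k-1}(q-1)$ or $2q^{k-1}(q+1)$. Modulo $2^k$ and $5^k$ it divides $3\cdot2^{k-1}$ and $4\cdot5^k$ [17]. Taking the least common multiple gives

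$$
T\le KN\prod_{q\mid N}\frac{q+1}{2q}\le KN(2/3)^\nu .
$$

Finally, $\nu\to\infty$ along a set of density one. ∎

**The outer eigenvalues.** Formula (5) explains the stars seen in [3], at least on $H_0$. The primes $N=37,43,47$ are $\pm2$ modulo $5$. All nonzero cycles therefore have the same length, namely the order $\ell=38,44,16$ of $A$. In each case $A^{\ell/2}\equiv-I$, so the weights on a cycle come in conjugate pairs and have positive product. The eigenvalues lie on $38$, $44$ and $16$ rays, which are the numbers reported in [3].

The same formula shows that the gap cannot converge to its Fokker–Planck value. The mechanism is that of the slow moduli in [8]; see also [9, Remark 5].

**Proposition 3.** *For every $L$ and $N=F_m$ with $m\ge4$, the second largest eigenvalue modulus satisfies $1-|\lambda_2|\le K/\ln N$.*

*Proof.* Consider the nonzero cycle $(a,b)=(F_{2s},F_{2s+1})/N$ in $\Gamma_0$. Modulo $F_m$ we have $F_{m+r}\equiv\pm F_{m-r}$ and $F_{t+2m}\equiv(-1)^mF_t$. So the cycle closes after $2m$ steps.

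Up to sign, the arguments $a,b$ met in these steps are $F_{m-r}/F_m$ with $0\le r\le m$, and each $r$ occurs at most four times. These numbers are at most $K\tau^{-r}$ and stay at distance at least $1/10$ from the half-integers. The product of the weights thus has modulus at least $1/K$. The eigenvalues of the cycle have modulus at least $K^{-1/(2m)}$. ∎

**Other automorphisms.** Let $A\in GL(d,\mathbb Z)$ have no root of unity as an eigenvalue, and use the cells $N^{-1}(z+[0,1)^d)$ on $\mathbb T^d$. The Ulam chain is $z\mapsto Az+\lfloor Au\rfloor$, with $u$ uniform in the unit cube. Put

$$
\varphi(\theta)=\mathbb E\,e(\theta\cdot\lfloor Au\rfloor),\qquad R=\exp\int_{\mathbb T^d}\ln|\varphi| .
$$

Thus $R$ is the Mahler measure of a Laurent polynomial with rational coefficients.

**Theorem 4.** *The convergence (2) holds for the Ulam matrices of every such $A$, with this $R$.*

*Proof.* We use Theorem 1 of Dimitrov's preprint [18]. For a nonzero Laurent polynomial $Q$ with integer coefficients, it states that $N^{-d}\sum\ln|Q|$, summed over the $N$-torsion points where $Q\ne0$, converges to $\int\ln|Q|$.

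Define $f$, $f_\varepsilon$ and $B$ as before, with $A^T$ in place of $A$ and with $\varepsilon,n$ fixed. The matrix is a weighted permutation of the characters. Summing over its cycles gives

$$
\sum_{\lambda\ne0}\Big|\ln\frac{|\lambda|}R\Big|\le\sum_\theta|B|+\sum_{\varphi(\theta)\ne0}(f_\varepsilon-f).
$$

The zero set of $\varphi$ is closed and null, so it contains $o(N^d)$ grid points. By Dimitrov's theorem, the right side divided by $N^d$ tends to $\|B\|_1+\|f_\varepsilon-f\|_1$. By the ergodic theorem, this tends to $2\|f_\varepsilon-f\|_1$ as $n\to\infty$. Now let $\varepsilon\to0$.

Since $\operatorname{tr}P^n\le|\det(A^n-I)|$, the arguments equidistribute as in Theorem 1. ∎

## 3. Time reversal and the Ulam time

We return to the map (1). As in [3], the initial distribution is uniform on the row of cells at $p=0$, and it evolves under $S$ for $t_r$ steps.

Inverting the momentum halfway through the free rotation is the involution $(x,p)\mapsto(x-p,-p)$. It conjugates (1) to its inverse and preserves $p^2$. We apply it to the cells together with the distribution. In the original coordinates, the subsequent evolution is then given by the Ulam matrix of the inverse map, which is $S^T$.

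Let $V(s)=\langle p^2\rangle$ after $s$ reversed steps. The momentum is measured at cell centres and is not reduced modulo $L$, as is appropriate in the diffusive regime. The Ulam time $t_U$ is a value of $s\in[0,t_r]$ that minimizes $V$.

Let $\chi$ be the random variable $(\xi_1-\xi_2)/\tau+\xi_2/\tau^2$ minus its mean. With independent copies $\chi_m,\chi_m'$, define

$$
\zeta=\sum_{m\ge0}\tau^{-2m}(\chi_m-\chi'_m),\qquad
W(y)=\mathbb E\cos2\pi y\zeta=\prod_{m\ge0}\Phi(y\tau^{-2m-1},y\tau^{-2m-2})^2 .
$$

In case I, $W(y)=\prod_{n\ge1}\cos^2(\pi y\tau^{-n})$ is the squared Fourier transform of Erdős's golden-mean Bernoulli convolution [19]. Set

$$
\mathcal E(y)=\frac6{\pi^2}\sum_{k\ge1}\frac{W(ky)}{k^2},\qquad m_1=\mathbb E|\zeta|,\qquad
c=\frac{\sqrt5}{6\big(m_1+\sqrt{m_1^2-1/(6\tau)}\big)} .
$$

The proof below shows that $0.36<c<0.64$ in all three cases.

**Theorem 5.** *Fix $C_0>0$. There is an exceptional set of integers, with at most $X^{1/2+o(1)}$ elements below $X$, such that for all other $N$ and all $0\le s\le t_r\le C_0\ln N$,*

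$$
V(s)-V(0)=D\sum_{v=1}^s\Big[1-2\,\mathcal E\Big(\frac{e^{hv}}{\sqrt5\,N}\Big)\Big]+O\big(e^{-h(t_r-s)/2}+N^{-1/2}\big). \tag{8}
$$

*If also $t_r-h^{-1}\ln N\to\infty$, then $t_U=\lfloor h^{-1}\ln(cN)+o(1)\rfloor$. In particular, for almost all $N$,*

$$
t_U=\Big\lfloor\frac{\ln(cN)}h\Big\rfloor . \tag{9}
$$

**Derivation of the curve (8).** Write $t=t_r$. The forward chain is $z_m=\Pi z_{m-1}+\xi^{(m)}$. The reversed chain is $z'_0=z_t$, $z'_v=\Pi^{-1}(z'_{v-1}-\xi'^{(v)})$, with fresh noise. Put $g(i)=(i+\frac12)/N-\frac12$. After $s$ reversed steps,

$$
p=\sum_{m=0}^{t-1}g(i_m)-\sum_{v=1}^sg(i'_v)+O\Big(\frac{t+1}N\Big).
$$

Up to an error $O(N^{-1}\ln^2N)$, we thus have

$$
V(s)-V(0)=\sum_{v,v'\le s}\mathbb E\,g(i'_v)g(i'_{v'})-2\sum_{m<t,\ v\le s}\mathbb E\,g(i_m)g(i'_v). \tag{10}
$$

Expand $g(i)=\sum g_k\,e(ki/N)$ over $-N/2<k\le N/2$, $k\ne0$. Then

$$
|g_k|=\frac1{2N|\sin(\pi k/N)|}\le\frac1{4|k|},\qquad\sum_k|g_k|^2=D(1-N^{-2}).
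$$

Assign the label $m$ to $i_m$ and the label $t-v$ to $i'_v$. Modulo $N$, a variable with label $m$ equals $F_{2m+1}i_0$ plus a term independent of the uniform variable $i_0$. Consider a correlation in (10) with labels $m,m'$. Averaging over $i_0$ removes the term $g_k\overline{g_{k'}}$ unless $N$ divides

$$
J=kF_{2m+1}-k'F_{2m'+1}.
$$

There are three kinds of surviving terms.

*Terms with $J\ne0$.* Their total is at most $K\Delta_N$, where $\Delta_N$ is the sum of $1/|kk'|$ over all such $k,k'$ and all $m,m'\le C_0\ln N$. For $X\le N<2X$ we have $|J|\le X^{O(1)}$, so each $J$ has $X^{o(1)}$ divisors. Exchanging the sums gives

$$
\sum_{X\le N<2X}\Delta_N\le X^{o(1)}.
$$

We declare $N$ exceptional if $\Delta_N>N^{-1/2}$. The stated count follows from Markov's inequality.

*Terms with $J=0$ and $m\neq m'$.* Say $m>m'$, and let $d=\gcd(F_{2m+1},F_{2m'+1})$. Then $d=F_{\gcd(2m+1,2m'+1)}$, and this index is at most $(2m+1)/3$. The solutions of $J=0$ contribute at most

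$$
\frac{Kd^2}{F_{2m+1}F_{2m'+1}}\le\frac{Kd}{F_{2m+1}}\le Ke^{-2hm/3}.
$$

Every correlation in (10) has a label at least $t-s$. These terms therefore total $O(e^{-h(t-s)/2})$.

*Terms with $m=m'$ and $k=k'$.* In the first sum of (10) they give $sD(1-N^{-2})$. For the second sum, induction on $v$ shows that

$$
z'_v-z_{t-v}\equiv\sum_{r=1}^vA^{-r}\big(\xi^{(t-v+r)}-\xi'^{(v-r+1)}\big)\pmod N .
$$

As $A^{-r}(1,0)=(F_{2r-1},-F_{2r})$ and $\Phi$ is even in each variable, the contribution for a given $v$ is

$$
\sum_k|g_k|^2\prod_{r=1}^v\Phi\Big(\frac{kF_{2r-1}}N,\frac{kF_{2r-2}}N\Big)^2. \tag{11}
$$

Put $y_v=e^{hv}/(\sqrt5N)$. The function $\Phi^2$ is Lipschitz with values in $[0,1]$, and $F_j=\tau^j/\sqrt5+O(\tau^{-j})$. The product in (11) therefore equals $W(ky_v)+O(|k|/N)$, uniformly in $v$. Also $|g_k|^2=(2\pi k)^{-2}+O(N^{-2})$. So (11) equals $D\,\mathcal E(y_v)+O(N^{-1}\ln N)$, which proves (8).

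**Location of the minimum.** We must show that $\mathcal E$ crosses $1/2$ exactly once. Let $m_2=\mathbb E\zeta^2$ and write $\{\cdot\}$ for the fractional part. The Fourier series of the second Bernoulli polynomial gives

$$
\mathcal E(y)=1-6\,\mathbb E\big[\{y\zeta\}(1-\{y\zeta\})\big]\le q(y):=1-6m_1y+6m_2y^2\qquad(y\ge0),
$$

with equality whenever $y|\zeta|\le1$ almost surely.

By (3), the variables $\xi_1-\xi_2$ and $\xi_2$ are uncorrelated and have variance $1/4$ in all three cases. Hence $m_2=1/(2\tau)$. Formula (3) also gives $|\chi|\le1/(2\tau)+1/\tau^2$, so $|\zeta|\le\sqrt5$.

Jensen's inequality yields $m_1\ge\mathbb E|\chi-\chi'|$. This is a finite sum, equal to $0.404\ldots$, $0.389\ldots$ and $0.394\ldots$ in cases I, II and III. Thus

$$
0.38<m_1\le\sqrt{m_2}.
$$

It follows that on $[0,0.3]$ the function $\mathcal E$ equals $q$ and is strictly decreasing. It also follows that $q(0.3)<0.49$ and $q(0.8)<0.49$. By convexity of $q$, we get $\mathcal E<0.49$ on $[0.3,0.8]$.

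The product formula gives $W(e^hy)\le W(y)$, and so $\mathcal E(e^hy)\le\mathcal E(y)$. Since $0.8/0.3>e^h$, the bound $\mathcal E<0.49$ extends to all $y\ge0.3$. The unique crossing is therefore the smaller root of $q(y)=1/2$, which is $y_*=c/\sqrt5$. The bounds on $m_1$ give $0.36<c<0.64$.

The summand in (8) is negative for $v<h^{-1}\ln(cN)$ and positive for larger $v$. It is bounded away from zero when $v$ is at any fixed distance from this value. For $s\le(t_r+h^{-1}\ln N)/2$, the error in (8) is $o(1)$. For larger $s$ the error is bounded, while the main term exceeds its minimum by an amount tending to infinity.

Hence $t_U=\lfloor h^{-1}\ln(cN)+o(1)\rfloor$. The integers $N$ for which $h^{-1}\ln(cN)$ lies within $o(1)$ of an integer have density zero, which gives (9). ∎

## 4. Discussion

For odd $N$, the limiting distribution conjectured in [3] exists and is uniform on one circle. Its radius is the Mahler measure of the cell overlaps, so it depends on the position of the grid and is not determined by the entropy. For $L=4$ and odd $N$, Theorem 1 gives $\gamma=2.020$. This agrees with the peak near $2$ observed in [3], but its closeness to $2h=1.925$ is accidental: even grids give $\gamma=2.773$ for the same map. The bound in Theorem 1(a) decreases very slowly and is compatible with broad rings at the sizes studied there.

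Two other conclusions of [3] do not survive the limit $N\to\infty$ for the exact matrix. Along even $N$ the eigenvalue distribution has no limit, and along Fibonacci numbers the spectral gap closes. The logarithmic law for the Ulam time is confirmed and sharpened to (8) and (9). The entropy fixes the coefficient of $\ln N$, while the grid and the implementation of the reversal enter the constant $c$.

Our results concern exact transition areas. Sampling errors may strongly perturb the nilpotent blocks present for even $N$. This is a plausible explanation of the filled discs in [3], but we have not proved it. We also leave open the Ulam time for the exceptional $N$ of Theorem 5, and the bulk spectrum for nonlinear maps, where the noise varies from cell to cell.
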